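\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\advance\hoffset-15mm \advance\textwidth30mm

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\DeclareMathOperator{\AVF}{AVF}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\SAut}{SAut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\lt}{lt}
\newcommand{\C}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
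\newcommand{\dd}{{\rm d}}
\newcommand{\fsl}{\mathfrak{sl}}

\title[Relative Algebraic (Volume) Density Property]
{Relative Algebraic (Volume) Density Property for Affine Homogeneous Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a connected affine homogeneous space of a complex linear algebraic group $G$. Let $Y\subset X$ be a closed subvariety of codimension at least two that contains no fiber of the universal morphism from $X$ to a torus.
(1) Unless $X$ is a line or a torus, every algebraic vector field vanishing to high order on $Y$ is a Lie combination of complete algebraic fields vanishing to a prescribed order on $Y$.
(2) The same holds for the fields preserving a $G$-invariant volume form. If $Y$ is smooth, then all such fields vanishing on $Y$ are generated by the complete ones among them.
For empty $Y$ this is a theorem of Kaliman and Kutzschebauch. The proofs rest on a criterion that needs no (semi-)compatible pairs and applies also to many non-homogeneous varieties.
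\end{abstract}
\maketitle

\section{Introduction}

The Anders\'en--Lempert theory builds holomorphic automorphisms out of Lie combinations of complete vector fields (see the survey \cite{FK}). If the automorphisms have to fix a subvariety, one needs complete fields that vanish on it. In this paper we show that homogeneous spaces carry enough such fields, with or without a volume constraint.

Let $X$ be a complex affine variety, $\AVF(X)$ its module of algebraic vector fields, and $Y\subset X$ a closed, possibly reducible, subvariety with ideal $I$. We write $\Lie_m(X,Y)$ for the Lie algebra generated by the complete fields in $I^m\AVF(X)$. If $X$ is smooth and has an algebraic volume form $\omega$, then $\AVF_\omega(X)$ is the space of divergence-free fields, and $\Lie_m^\omega(X,Y)$ is generated by the complete fields in $I^m\AVF(X)\cap\AVF_\omega(X)$.

\begin{defi}
The variety $X$ has the algebraic density property (ADP) \emph{relative to $Y$} if for every $m\ge1$ there is $l$ with
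$$I^l\AVF(X)\subset\Lie_m(X,Y).$$
It has the algebraic volume density property (AVDP) \emph{relative to $Y$} if for every $m\ge 1$ there is $l$ with
$$I^l\AVF(X)\cap\AVF_\omega(X)\subset\Lie^\omega_m(X,Y).$$
\end{defi}

For $m=1$ the first condition is that of Kutzschebauch, Leuenberger and Liendo \cite{KLL}. For $Y=\emptyset$ one gets the usual ADP and AVDP. In that case Kaliman and Kutzschebauch \cite{KK17}, extending \cite{DDK} and \cite{KK16}, proved the following.

\begin{thm}\label{old}
A connected affine homogeneous space of a linear algebraic group $G$ has ADP unless it is a line or a torus. It has AVDP with respect to any $G$-invariant volume form.
\end{thm}

Much less is known for nonempty $Y$. Relative ADP holds for subvarieties of codimension at least two in $\C^n$ \cite[Section 4]{KK08}, for suitable invariant subvarieties of toric varieties \cite{KLL}, and for $Z\times\{0\}\subset Z\times\C$ with $Z$ flexible \cite{HKR}.\footnote{A manuscript on relative density for regular semisimple adjoint orbits is cited in \cite{Dv}. We have not seen it.} We know of no proof of relative AVDP in codimension two even for $\C^n$. Our aim is to extend both parts of Theorem \ref{old}. Let $\varphi:X\to T$ be the morphism to a torus given by a basis of the group $\C[X]^*/\C^*$.

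\begin{thm}\label{main}
Let $X$ be a connected affine homogeneous space of a linear algebraic group $G$. Let $Y\subset X$ be a closed subvariety of codimension at least two that contains no fiber of $\varphi$ (this is automatic if $\dim T\le1$).

{\rm (1)} If $X$ is neither a line nor a torus, then $X$ has ADP relative to $Y$.

{\rm (2)} If $X$ has a $G$-invariant volume form $\omega$, then $X$ has AVDP relative to $Y$.

{\rm (3)} Let $Y$ be smooth. Then in {\rm (2)} the algebra $\Lie_1^\omega(X,Y)$ consists of all divergence-free algebraic fields vanishing on $Y$. In {\rm (1)} one has $I^2\AVF(X)\subset\Lie_1(X,Y)$ provided that $T$ is a point.
\end{thm}

The simplest statement one could hope for, with $l=m=1$ and any $Y$ of codimension two, is false. We show in Section \ref{examples} that the condition on fibers cannot be dropped from (2), that the first claim of (3) fails for a singular curve in $\C^3$, and that $I^2$ cannot be replaced by $I$ for a pair of points in $\C\times\C^*$. We do not know whether the condition on fibers is needed in (1). Nor do we know whether $I^2$ can be replaced by $I$ in (3) when $T$ is a point, as it can for $\C^n$ \cite{KK08}.

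The method goes beyond homogeneous spaces. Recall that a smooth affine variety is flexible if locally nilpotent fields span all its tangent spaces \cite{AFKKZ}.

\begin{thm}\label{beyond}
{\rm (1)} Let $X$ be a smooth irreducible flexible affine variety of dimension $n\ge3$ such that the kernels of nonzero locally nilpotent fields generate $\C[X]$ (the last condition holds if $SL_2$ acts nontrivially on $X$). Let $Y$ be any closed subvariety of codimension at least two. Then $X$ has ADP relative to $Y$. If $X$ has an algebraic volume form and $H^{n-1}(X,\C)=0$, then $X$ has AVDP relative to $Y$. Part {\rm (3)} of Theorem \ref{main} holds as well.

{\rm (2)} Let a connected non-solvable linear algebraic group act faithfully on an irreducible, possibly singular, affine variety $X$ with an open orbit $O$. Then $X$ has ADP relative to $X\setminus O$.
\end{thm}

We follow the plan of \cite{KK08,KK16,KK17}: one looks for $\C[X]$-modules of vector fields or of $(n-2)$-forms (Condition (A)), and then realizes De Rham classes by complete fields (Condition (B)). In those papers and in \cite{ADFHK,AFHKS} the modules come from special pairs or tuples of fields. Here we only need the first integrals of many fields, taken together, to generate $\C[X]$.

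The paper is organized as follows. Section \ref{criterion} contains this criterion, and Section \ref{spaces} collects facts on homogeneous spaces. In Section \ref{adapted} we construct fields whose quotient morphisms are locally finite on $Y$. Sections \ref{secA} and \ref{secB} establish the relative Conditions (A) and (B). The next three sections complete the proofs for AVDP, for ADP, and for smooth $Y$. The last section contains the examples.

\section{Main Criterion}\label{criterion}

\begin{nota}
From now on $X$ is an irreducible affine variety of dimension $n\ge2$, $A=\C[X]$, and $K$ is the fraction field of $A$. Bivector fields are considered only when $X$ is smooth. The Lie derivative is denoted by $\cL_\xi$.

Locally nilpotent fields are assumed to be nonzero. The kernel of such a field $\delta$ has transcendence degree $n-1$, the $\delta$-degree is additive on products, and there is a local slice, i.e.\ a function $s$ with $\delta s\ne0=\delta^2s$. If $\delta^2a=0$, then $a\delta$ is complete. A replica $f\xi$, $f\in\Ker\xi$, of a complete (resp.\ locally nilpotent) field $\xi$ is complete (resp.\ locally nilpotent).
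\end{nota}

\begin{defi}
Let $L\subset\AVF(X)$ be a Lie subalgebra. A \emph{block} of $L$ is a pair $(\xi,C)$, where $\xi\ne0$ and $C\subset\Ker\xi$ is a unital subalgebra of transcendence degree $n-1$ with $C\xi\subset L$. A smooth point $x$ is \emph{$L$-regular} if there are blocks $(\xi_i,C_i)_{i=1}^n$ such that the $\xi_i(x)$ form a basis of $T_xX$ and $\dd_xC_i$ is the annihilator of $\xi_i(x)$. We call $L$ \emph{rich} if it has a regular point and the algebras of finitely many blocks generate $A$.
\end{defi}

If the fields of the blocks span the general tangent space, then a general point is regular.

\begin{lem}\label{irr}
Let $V$ be an $L$-invariant space of vector (resp.\ bivector) fields that contains a nonzero $A$-module. Then the largest $A$-module $\cM\subset V$ coincides with the module of all vector (resp.\ bivector) fields after localization at any $L$-regular point $x$.
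\end{lem}

\begin{proof}
The formula $f\cL_\eta\tau=\cL_\eta(f\tau)-\eta(f)\tau$ shows that $\cM$ is $L$-invariant. If $0\ne\tau\in\cM$ vanishes at $x$, then some $\cL_{\xi_i}\tau$ vanishes to a lower order. So the space $\cM(x)$ of values is nonzero. For $f\in C_i$ the operator $f\cL_{\xi_i}-\cL_{f\xi_i}$ is $A$-linear and is induced by the endomorphism $\dd f\otimes\xi_i$ of the tangent bundle. At $x$ these endomorphisms include all off-diagonal matrix units, so they generate $\fsl(T_xX)$. This algebra acts irreducibly on $T_xX$ and on $\Lambda^2T_xX$. Now apply Nakayama's lemma.
\end{proof}

\begin{lem}\label{ideal}
Let $L$ be rich, $\delta$ be locally nilpotent, and $\mu$ be an algebraic $1$-form that is nonzero at a general point. Let $N\subset A$ be a subspace such that $\mu(L)\subset N$ and $c\,\delta(N)N\subset N$ for some nonzero $c\in A$. Then $N$ contains a nonzero ideal.
\end{lem}

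\begin{proof}
Choose finitely many blocks $(\xi_i,C_i)$ whose algebras generate $A$. By Lemma \ref{irr} the brackets $\theta=[\eta_1,[\ldots,[\eta_k,\xi_i]\ldots]]$ with $k\ge 0$ and $\eta_j\in L$ generate a module of rank $n$. Take one with $c_i:=\mu(\theta)\ne0$ and $k$ minimal. Replacing $\xi_i$ by $f\xi_i$, $f\in C_i$, turns $\theta$ into $f\theta$ plus an $A$-linear combination of shorter brackets. Hence $c_iC_i\subset N$.

The algebra $R=\{r\in A\mid rN\subset N\}$ contains $c\,\delta(N)$. Some $C_i$ is not contained in $\Ker\delta$, so the $\delta$-degree is unbounded on $N$. Thus there is $r\in R$ with $c':=c\,\delta(r)\ne0$. For $u\in N$ we have
$$c'u=c\,\delta(ru)-r\cdot c\,\delta(u)\in R.$$
Hence $R$ contains each $c'c_iC_i$, and therefore the ideal $(\prod_ic'c_i)A$. Finally, $N\supset Ru$ for any $u\in N$.
\end{proof}

The bracket identities in the next proof are in the spirit of the one used for compatible pairs in \cite{KK08}.

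\begin{thm}\label{crit}
Let $L$ be rich, and let $\delta$ be a locally nilpotent field with kernel $B$ and a local slice $s$.

{\rm (1)} If $B\delta+Bs\delta\subset L$, then $L$ contains a nonzero $A$-module.

{\rm (2)} If $X$ is smooth, $n\ge3$, and $[B\delta,L]\subset L$, then the span of the bivector fields $\zeta\wedge b\delta$ with $\zeta\in L$ and $b\in B$ contains a nonzero $A$-module.
\end{thm}

\begin{proof}
Put $\zeta'=[\delta,\zeta]$. Then $[a\delta,\zeta]=a\zeta'-\zeta(a)\delta$, and $\zeta'(g)=\delta(\zeta(g))$ for $g\in B$.

(1) Let $c=\delta(s)$, fix a nonconstant $g\in B$, and put $N=\{\zeta(g)\mid\zeta\in L\}$. The formulas above give
$$[g\delta,[s\delta,\zeta]]-[\delta,[gs\delta,\zeta]]=c\,\zeta(g)\,\delta ,$$
so $cN\delta\subset L$. For $u\in N$ and $\eta\in L$ we get $cu\,\delta(\eta(g))=[cu\delta,\eta](g)\in N$. By Lemma \ref{ideal} the space $N$ contains an ideal $J\ne0$, and $cJ\delta\subset L$.

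(2) Let $P$ be the sum of $K\delta$ and the $B$-span of $L$. It is a $B$-module stable under $\zeta\mapsto\zeta'$. For $g\in B$ one has
$$[\eta,[g\delta,\zeta]]-g[\eta,[\delta,\zeta]]\equiv\zeta(g)\eta'+\eta(g)\zeta'\pmod{K\delta}.$$
The right side is $B$-bilinear in $(\zeta,\eta)$. Hence for every form $\mu=\sum b_j\,\dd g_j$ with $b_j,g_j\in B$,
\begin{equation}\label{product}
\mu(\zeta)\eta'+\mu(\eta)\zeta'\in P\qquad\text{for all }\zeta,\eta\in P.
\end{equation}

Take a block $(\xi,C)$ with $\xi\notin K\delta$. There are $f\in C$ and $g\in B$ with $\delta f\ne0$ and $\xi g\ne0$. Then $(f\xi)'(g)=\delta(f\cdot\xi g)\ne0$, i.e.\ $(f\xi)'\notin K\delta$. Since ${\rm ad}\,\delta$ is locally nilpotent, there is $\zeta_1\in L$ such that $\zeta_0:=\zeta_1'\notin K\delta$ and $\zeta_0'\in K\delta$. In particular $\zeta_0(B)\subset B$.

Choose $g_1\in B$ with $c:=\zeta_0(g_1)\ne0$. As $n\ge3$, there is $g_2\in B$ algebraically independent of $g_1$. Put
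$$\mu=c\,\dd g_2-\zeta_0(g_2)\,\dd g_1,\qquad N=\mu(P)\subset A.$$
Then $\mu(\zeta_0)=0$, and so $\mu(\zeta_1)\in B$. Formula \eqref{product} with $\zeta=\zeta_1$ yields $N\zeta_0\subset P$. Now let $u\in N$, use \eqref{product} for the form $\dd g_1$ and $\zeta=u\zeta_0$, and evaluate $\mu$ on the result. We obtain $cu\,\delta(\mu(\eta))\in N$ for all $\eta\in P$. By Lemma \ref{ideal} the space $N$ contains an ideal $J\ne0$. Thus $J\zeta_0\wedge\delta\subset P\wedge\delta$, which is the claim.
\end{proof}

\section{Affine Homogeneous Spaces}\label{spaces}

\begin{nota}
Let $X=G/H$ be as in Theorem \ref{main}. We may assume that $G$ is connected and acts faithfully. Let $M\subset G$ be a maximal reductive subgroup, $E\subset G$ the subgroup generated by the unipotent elements, and $\SAut(X)$ the group generated by the flows of locally nilpotent fields. Units of $A$ are $\SAut(X)$-invariant. Hence $\varphi$ is the projection onto the torus $T=G/EH$, and its fibers are the orbits of both $E$ and $\SAut(X)$. We denote the fiber through $x$ by $Z_x$ and coordinates on $T$ by $z_1,\ldots,z_k$. We fix a subtorus $T'$ of the center of $M$ that maps onto $T$ with finite kernel.
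\end{nota}

If $X$ is a line or a torus, then $Y=\emptyset$ and Theorem \ref{main} is Theorem \ref{old}. In the other cases with $G$ solvable, $X\simeq\C^a\times T$ with $a\ge1$ (see \cite[Theorem 4.2]{KK17}). After multiplying a coordinate of $\C^a$ by a unit, a given volume form becomes the standard one. So we may replace $G$ by $(SL_a\ltimes\C^a)\times T$. Thus we assume that \emph{either $G$ is not solvable, or $X=G=\C\times T$ with $k\ge1$}.

\begin{rem}\label{span}
Let $SL_2$ act nontrivially on an affine variety $X$, as it does when $G$ is not solvable. Let $e$ be the field of a one-parameter unipotent subgroup. Every simple $SL_2$-module is spanned by the translates of a highest weight vector. Hence
$A=\sum_{g\in SL_2}\Ker g_*e$.
\end{rem}

\begin{conv}
Unless stated otherwise, $(X,Y)$ is as in Theorem \ref{main}, with the reduction above, or as in Theorem \ref{beyond}(1). So we are in one of two cases.

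(F) $X$ is flexible, $T$ is a point, and the kernels of locally nilpotent fields generate $A$.

(T) $X=G/H$ and $k\ge1$.

In case (T) the tori $\gamma T'\gamma^{-1}$, $\gamma\in\SAut(X)$, are called \emph{admissible}. An \emph{admissible field} is a locally nilpotent field or the generator of a subgroup $\C^*$ of an admissible torus.
\end{conv}

Admissible fields are complete, preserve $\omega$ when it is given, and have kernels of transcendence degree $n-1$. For an admissible $\C^*$-action some $z_i$ has nonzero weight, so all orbits are closed and one-dimensional. The following holds at a general point $x$, and hence at every point, because automorphisms act transitively.
\begin{itemize}
\item[$(*)$] There are locally nilpotent fields $\sigma_i$ whose values form a basis of $T_xZ_x$ and such that $\dd_x\Ker\sigma_i$ is the annihilator of $\sigma_i(x)$.
\end{itemize}
As in \cite{KK08}, we use that for a locally nilpotent $\sigma$ and $f\in\Ker\sigma$ with $f(x)=0$ the differential of $\exp(f\sigma)$ at $x$ is
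\begin{equation}\label{shear}
v\mapsto v+\dd f(v)\,\sigma(x).
\end{equation}

\begin{lem}\label{tori}
In case (T), for any $y\in X$ there are finitely many admissible tori whose invariants generate $A$ and whose orbits through $y$ have tangent spaces spanning $T_yX$.
\end{lem}

\begin{proof}
The second property follows from \eqref{shear} with $f=z_1-z_1(y)$. Let $R$ be the algebra generated by the invariants of all admissible tori. It suffices to show that $R=A$. If $X=\C_w\times T$, then $R$ contains all functions $w+g(z)$ and we are done.

Let $G$ be non-solvable. The algebra $R$ is stable under $T'$ and $\SAut(X)$, and hence under every locally nilpotent field $\delta$. Since $A$ is finite over $A^{T'}[z_1^{\pm1},\ldots,z_k^{\pm1}]$, there is $r\in R$ with $\delta r\ne0$. Applying replicas of $\delta$ to $r$ we get $\delta(r)\Ker\delta\subset R$. Finitely many such kernels generate $A$ by Remark \ref{span}, so $R$ contains a nonzero ideal. The largest ideal in $R$ is stable under a transitive group and thus equals $A$.
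\end{proof}

\begin{lem}\label{stab}
Let $\cS_y$ be the group generated by the flows of the locally nilpotent fields that vanish at $y$.

{\rm (1)} Let $x\ne y$, and assume $x\notin Z_y$ if $X=\C\times T$. Then the orbit $\cS_y.x$ is open in $Z_x$.

{\rm (2)} In case {\rm (F)} the image of $\cS_y$ in $GL(T_yX)$ is $SL(T_yX)$. In case {\rm (T)} the orbit of a vector $v\in T_yX$ with $\dd\varphi(v)\ne0$ is $v+T_yZ_y$.
\end{lem}

\begin{proof}
Part (2) follows from $(*)$ and \eqref{shear}. For (1), let $V\subset T_xZ_x$ be spanned by the values of the locally nilpotent fields that vanish at $y$. We must show that $V=T_xZ_x$.

There is a locally nilpotent field that is nonzero at $x$ and whose kernel separates $x$ from $y$. This is clear if $x\notin Z_y$. If $G$ is not solvable, a general $G$-conjugate of $e$ works by Remark \ref{span}. In case (F) the group $\SAut(X)$ is $2$-transitive \cite[Theorem 0.1]{AFKKZ}, so we may assume that the pair $(x,y)$ is general. Passing to a replica, we get $\delta$ with $\delta(y)=0\ne\delta(x)$.

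Let $\sigma$ be one of the fields in $(*)$, with $\sigma(x)\notin\C\delta(x)$. If $\Ker\sigma$ separates $x$ from $y$, then $\sigma(x)\in V$. Otherwise there is $f\in\Ker\sigma$ with $f(x)=f(y)=0$ and $\dd f(\delta(x))=1$. The field $\exp(f\sigma)_*\delta$ vanishes at $y$ and equals $\delta(x)+\sigma(x)$ at $x$. Again $\sigma(x)\in V$.
\end{proof}

\section{Adapted Vector Fields}\label{adapted}

\begin{defi}
Let $\nu$ be an admissible field with kernel $B$. A \emph{chart} of $\nu$ is an open set $X_c=\{c\ne0\}$, $c\in B$, that is equivariantly isomorphic to $Q\times\C$ or $Q\times\C^*$, where $Q={\rm Spec}\,B_c$. We say that $\nu$ is \emph{adapted to $Y$ at $y\in X$} if

(i) $y$ lies in a chart $X_c$ such that $Y\cap X_c$ is finite over $Q$;

(ii) the orbit of $y$ contains no point of $Y\setminus\{y\}$;

(iii) $\nu(y)\notin T_yY$ in case $y$ is a smooth point of $Y$.
\end{defi}

A local slice $s$ of a locally nilpotent $\nu$ gives the chart $\{\nu s\ne0\}$. For an admissible $\C^*$-action every point with trivial stabilizer lies in a chart: take $c=s_+s_-$, where $s_\pm$ have weights $\pm1$ and do not vanish at the point.

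\begin{rem}\label{use}
Let $\nu$ be adapted at $y$. If $y\notin Y$, then the image of $Y\cap X_c$ in $Q$ is closed and misses the image of $y$. Clearing denominators by a power of $c$, we get $h\in B\cap I$ with $h(y)\ne0$.

If $y$ is a smooth point of $Y$, then the fiber of the finite map $Y\cap X_c\to Q$ through $y$ is a reduced point. After shrinking $Q$ this map is a closed embedding. Hence every covector at $y$ that kills $T_yY$ and $\nu(y)$ equals $\dd_yh$ for some $h\in B\cap I$.
\end{rem}

\begin{prop}\label{proj}
For every $y\in X$ there are finitely many admissible fields adapted to $Y$ at $y$ whose values span $T_yX$ and whose kernels generate $A$.
\end{prop}

For flexible varieties, local finiteness of this kind goes back to Flenner, Kaliman and Zaidenberg \cite{FKZ}; see also \cite[Section 6]{Ka}. We need it for $\C^*$-actions too. We give a direct proof, modeled on Nagata's substitution in the proof of Noether normalization. Step 4 is a variant of the transversality argument in \cite[Section 1]{AFKKZ}.

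\begin{proof}
We start with fields $\nu_j$ and a general point $x\in Z_y$, and transport them by an automorphism $\alpha\in\SAut(X)$ with $\alpha(x)=y$. The fibers of $\varphi$ in which $Y$ has codimension one are not dense in $X$. Fix a nonzero $F\in A$ that vanishes on these fibers and on $Y$.

\emph{Step 1: a list of locally nilpotent fields.}
Suppose a group acting on an irreducible variety is generated by a family of $\C_+$-subgroups. By \cite[Proposition 1.5]{AFKKZ} there is a list $H_1,\ldots,H_r$ from the family such that $H_1\cdots H_r.w$ is the whole orbit of $w$ for every point $w$. Inserting further members preserves this property. Take such a list for $\cS_y$ acting on $TX$, then the same list again, and then a list for $\SAut(X)$ acting on $X$. Let $\delta_1,\ldots,\delta_q$ be the fields of the resulting list, which has three parts.

In case (F) fix locally nilpotent fields $\nu_j$ that span the general tangent space and whose kernels generate $A$. By Lemma \ref{stab}(2) there are infinitely many locally nilpotent fields that are pairwise non-proportional over $K$. Inserting their replicas vanishing at $y$, we arrange that $\delta_i$ is not proportional to $\delta_{i+1}$, and that $\delta_q$ is proportional to no $\nu_j$. Choose $t_i\in\Ker\delta_i$ such that $\delta_{i+1}t_i\ne0$ for $i<q$ and $\nu_jt_q\ne0$ for all $j$.

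In case (T) put $t_1=\dots=t_q=\sum_r(z_r+z_r^{-1})$.

Define finite sets of nonzero functions as follows: $S_0=\{F\}$, and $S_i$ consists of $t_i$ and of the last nonzero derivatives $\delta_i^dh$ of the elements $h\in S_{i-1}$.

\emph{Step 2: leading terms.}
For a locally nilpotent field $\nu$ and $h\ne 0$, let $d=\deg h$ be the $\nu$-degree and $\lt h=\nu^dh/d!$. For a $\C^*$-action let $\deg h$ be the highest weight occurring in $h$ and $\lt h$ the component of that weight. In this case we always consider two pairs $(\deg,\lt)$, one for the action and one for its inverse. In all cases $\deg$ is additive and $\lt$ is multiplicative on products.

In case (T) take the tori from Lemma \ref{tori}. In each of them choose subgroups $\C^*$ that span its Lie algebra and take distinct values on distinct weights occurring in elements of $S_q$. If $y$ is a smooth point of $Y$ and $\dd\varphi(T_yY)$ is a proper subspace, we require also that their directions lie outside it. These conditions exclude only finitely many proper subspaces. Let the $\nu_j$ be the generators of the chosen subgroups. For $h\in S_q$ each $\lt h$ is an eigenfunction of an admissible torus. That torus permutes the fibers of $\varphi$ transitively, so $\lt h$ is not identically zero on $Z_y$. For the same reason a general point of $Z_y$ has trivial stabilizer in it.

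In both cases we can now fix $x\in Z_y$ that lies in a chart of each $\nu_j$ and such that the $\nu_j(x)$ span $T_xX$. Moreover, for all pairs $(\deg,\lt)$ attached to the $\nu_j$,
$$\deg t_q>0\qquad\text{and}\qquad(\lt h)(x)\ne0\ \text{ for }h\in S_q .$$

\emph{Step 3: finiteness.}
For $p\in\C^q$ and natural numbers $N_i$ put
$$\alpha_i=\exp\big((t_i^{N_i}+p_i)\delta_i\big),\qquad\beta_i=\alpha_{i+1}\circ\dots\circ\alpha_q,\qquad\alpha=\beta_0 .$$
We choose $N_q,\ldots,N_1$ in this order so that for all $p$ and all pairs $(\deg,\lt)$,
\begin{equation}\label{nagata}
\lt(h\circ\beta_i)(x)\ne0\ \text{ for }h\in S_i,\qquad\deg(t_i\circ\beta_i)>0\ \text{ if }i\ge1 .
\end{equation}
For $i=q$ this is Step 2. Suppose it holds for $i$. If $h\in S_{i-1}$ has $\delta_i$-degree $d$, then
$$h\circ\beta_{i-1}=\sum_{r=0}^d\frac1{r!}\,\big((\delta_i^rh)\circ\beta_i\big)\,\big((t_i\circ\beta_i)^{N_i}+p_i\big)^r .$$
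The functions $(\delta_i^rh)\circ\beta_i$ lie in a finite-dimensional space independent of $p$ and $N_i$, so their degrees are bounded. For large $N_i$ the summand with $r=d$ therefore has strictly largest degree, and
$$\lt(h\circ\beta_{i-1})=\frac1{d!}\,\lt\big((\delta_i^dh)\circ\beta_i\big)\,\lt(t_i\circ\beta_i)^{dN_i}$$
is nonzero at $x$. The degree of $t_{i-1}\circ\beta_{i-1}$ is positive in case (F) because $d\ge1$ for $h=t_{i-1}$, and in case (T) because $t_{i-1}$ is $\SAut(X)$-invariant. This proves \eqref{nagata}.

On a chart of $\nu_j$ the function $F\circ\alpha$ is a polynomial (resp.\ Laurent polynomial) in the fiber coordinate. By \eqref{nagata} its top coefficient (resp.\ each extreme coefficient) is nonzero at $x$. So $\alpha^{-1}(Y)$ is finite over the base of a smaller chart containing $x$.

\emph{Step 4: general position.}
As $p_i$ varies, $\alpha_i$ moves any given point along its whole $\delta_i$-orbit. Hence we can fix the parameters of the third part of the list so that this part sends $x$ to $y$. Then $\alpha(x)=y$ for all values of the remaining parameters $(p',p'')$, which belong to the first and second parts. Each of these parts carries any point of $X$, and any vector in $T_yX$, over its whole $\cS_y$-orbit. By Lemma \ref{stab}(2) and the choice of $\nu_j$, the field $\alpha_*\nu_j$ satisfies (iii) for general $(p',p'')$. (In case (T), if $\dd\varphi$ is surjective on $T_yY$, then $T_yZ_y\not\subset T_yY$.)

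Let $O$ be the $\nu_j$-orbit of $x$ and $x'\in O\setminus\{x\}$. By Lemma \ref{stab}(1) the map $(p',p'')\mapsto\alpha(x')$ is onto an $\cS_y$-orbit $\Omega$ that is open in $Z_{x'}$. (If $X=\C\times T$, then $\varphi$ is injective on $O$.) This map is a submersion for $p''$ outside a proper closed subset. For every fixed $p''$, it is also a submersion for $p'$ outside a proper closed subset. So its critical set has codimension at least two.

Since $Y$ contains no fiber, $Y\cap\Omega$ has codimension at least one in $\Omega$. It has codimension at least two unless $F$ vanishes on $Z_{x'}$. By Step 3 this happens for only finitely many $x'\in O$. The same bounds hold for the codimension of the set of parameters with $\alpha(x')\in Y$. As $\dim O=1$, for general $(p',p'')$ the set $\alpha(O\setminus\{x\})$ misses $Y$. Thus the fields $\alpha_*\nu_j$ have all the required properties.
\end{proof}

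\begin{cor}\label{rich}
Let $L=\Lie_m(X,Y)$ or $L=\Lie_m^\omega(X,Y)$. Then $L$ is rich and all points of $X\setminus Y$ are $L$-regular. Moreover, $I^m\AVF(X)$ contains a locally nilpotent field.
\end{cor}

\begin{proof}
For $y\notin Y$ use the blocks $(h^m\nu,\Ker\nu)$, with $\nu$ from Proposition \ref{proj} and $h$ from Remark \ref{use}. The kernel of any locally nilpotent $\delta$ has transcendence degree $n-1>\dim Y$. So it contains a nonzero $h\in I$, and $h^m\delta$ is the required field.
\end{proof}

\section{Condition (A)}\label{secA}

\begin{nota}
In this section and the next two, $X$ carries the volume form $\omega$. As in \cite{KK17}, $\cC_j(X)$ is the module of algebraic $j$-forms. The map $\Theta(\xi)=\iota_\xi\omega$ identifies $\AVF_\omega(X)$ with the closed $(n-1)$-forms, and
\begin{equation}\label{bracket}
\Theta([\xi,\eta])=\dd\,\iota_\xi\iota_\eta\omega\qquad\text{for }\xi,\eta\in\AVF_\omega(X).
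\end{equation}
We identify bivector fields with $(n-2)$-forms by means of $\omega$.

Let $W$ be a closed subvariety of a smooth affine variety. The De Rham complex completed along $W$ computes $H^*(W,\C)$, functorially in the pair \cite[Chapter IV]{Ha}. The pairing with homology is given by integration over semialgebraic cycles in $W$ (cf.\ \cite{BH}). We call the elements of this complex \emph{formal forms along $W$}. Recall also that $H^j(W,\C)=0$ for $j>\dim W$.
\end{nota}

\begin{lem}\label{open}
Let $j\ge n-2$. For every $r$ there is $l$ such that any $\beta\in\cC_j(X)$ with $\dd\beta\in I^l\cC_{j+1}(X)$ is congruent modulo $I^r$ to a closed formal form along $Y$.
\end{lem}

\begin{proof}
Let $\widehat\cC$ be the space of formal $j$-forms and $\widehat{\mathcal Z}$ that of closed formal $(j+1)$-forms. Both are complete and metrizable in the $I$-adic topology. The map $\dd:\widehat\cC\to\widehat{\mathcal Z}$ is continuous, and it is onto since $H^{j+1}(Y,\C)=0$. Let $D_r$ be the closure of $\dd(I^r\widehat\cC)$. The quotient $\widehat{\mathcal Z}/D_r$ is complete and has at most countable dimension, and its finite-dimensional subspaces are closed and discrete. By Baire's theorem it is discrete, i.e.\ $D_r$ is open. Hence $D_r\subset\dd(I^r\widehat\cC)+D_{r+1}$ for all $r$. Iterating and summing the resulting series, we get $D_r=\dd(I^r\widehat\cC)$. So for large $l$ one has $\dd\beta=\dd\gamma$ with $\gamma\in I^r\widehat\cC$, and $\beta-\gamma$ is closed.
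\end{proof}

\begin{prop}\label{condA}
For every $m$ there is $r$ with $\dd\big(I^r\cC_{n-2}(X)\big)\subset\Theta\big(\Lie_m^\omega(X,Y)\big)$.
\end{prop}

\begin{proof}
Let $L=\Lie^\omega_m(X,Y)$. By \eqref{bracket}, Corollary \ref{rich}, Lemma \ref{irr} and the Nullstellensatz, it suffices to find a nonzero module in the span of the bivectors $\xi\wedge\eta$ with $\xi,\eta\in L$. For $n\ge3$ it is given by Theorem \ref{crit}(2). On $\C^2$ and $\C\times\C^*$ it is spanned by the wedge products of those replicas of the two coordinate fields that lie in $I^m\AVF(X)$.

In the remaining case $SL_2$ acts nontrivially on the surface $X$. There are no one-dimensional orbits. If there is a fixed point, then $X\simeq\C^2$ by Luna's slice theorem. Otherwise $X$ is the quotient of $SL_2$ by a maximal torus or by its normalizer, and the latter has no invariant volume form. So $X=\{x_1^2+x_2^2+x_3^2=1\}$ and $Y$ is finite.

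The space $P=\{f\in A\mid\dd f\in\Theta(L)\}$ is $L$-invariant and closed under the Poisson bracket. We must show that it contains a power of $I$. The Hamiltonian field of a linear form $\ell$ is complete. Hence $P$ contains $\ell^j\prod_{y\in Y}(\ell-\ell(y))^{m+1}$ for all $j\ge0$. Powers of linear forms span the homogeneous polynomials, so $A/P$ is finite-dimensional. Consequently some nonconstant $f_0\in P$ acts trivially on $A/P$, which means that $\dd(A\,\dd f_0)\subset P\omega$. Apply Lemma \ref{irr} to the space $\dd^{-1}(P\omega)\subset\cC_1(X)\simeq\AVF(X)$. We get $\dd(I^{r_0}\cC_1(X))\subset P\omega$ for some $r_0$.

Let $r$ be large and $f\in I^r$. The function $g=\prod_{y\in Y}(x_3-x_3(y))^r(x_3-\overline{x_3(y)})^r$ lies in $P\cap I^r$. Its integral over the real sphere is nonzero, and $X$ retracts onto this sphere. So $(f-cg)\omega=\dd\beta$ for some $c\in\C$. By Lemma \ref{open} and $H^1(Y,\C)=0$, the form $\beta$ is exact modulo $I^{r_0}$. Hence $f-cg\in P$, and $f\in P$.
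\end{proof}

\section{The validity of Condition (B)}\label{secB}

Brackets of fields vanishing on $Y$ have zero class in $H^{n-1}(X,Y;\C)$. So this group has to be realized by complete fields themselves. It is built from $H^{n-1}(X,\C)$ and $H^{n-2}(Y,\C)$, which we treat in turn.

\begin{nota}
A morphism $\pi:X\to\C^N$ is \emph{admissible} if its components lie in the kernel of one admissible field. The closures of $\pi(X)$ and $\pi(Y)$ are denoted by $X_\pi$ and $Y_\pi$. Let $\cP\subset\cC_{n-2}(X)$ be the span of the forms $\pi^*b$, where $\pi$ is admissible and $b$ is a polynomial $(n-2)$-form.
\end{nota}

\begin{lem}\label{pull}
If $\pi$ is admissible and $a$ is a polynomial $(n-1)$-form on $\C^N$, then $\pi^*a=\Theta(\xi)$ for a complete divergence-free field $\xi$.
\end{lem}

\begin{proof}
Let $\nu$ be the admissible field. The form $\pi^*a$ is closed since $\dim X_\pi<n$, and it is killed by $\iota_\nu$. So $\xi=f\nu$ with $f\in K$ and $\nu f=0$. If $\nu$ is locally nilpotent, then $\xi^j=f^j\nu^j$ shows that $\xi$ is locally nilpotent or zero. Otherwise $\nu$ has no zeros, so $f\in A$ and $\xi$ is a replica.
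\end{proof}

\begin{prop}\label{BX}
The subspaces $\pi^*H^{n-1}(X_\pi,\C)$ with $\pi$ admissible span $H^{n-1}(X,\C)$.
\end{prop}

\begin{proof}
In Theorem \ref{beyond}(1) the group is zero. For $X=G/H$ we use the case division of \cite[Section 6]{KK17}. By \cite{Sn} (see \cite[Section 4]{KK17}), $X\simeq M\times_RW$, where $R\subset M$ is reductive and $W$ is a smooth contractible affine $R$-variety. If $\dim W\ge2$, then $H^{n-1}(X,\C)=H^{n-1}(M/R,\C)=0$. If $\dim W=1$, then $X$ is a line bundle over $M/R$. Its projection is a homotopy equivalence, and it is admissible because translation by a nonzero section is a $\C_+$-action.

Let $X=M/R$. It retracts onto a totally real orbit of a maximal compact subgroup of $M$, of real dimension $n$. The invariant form $\omega$ orients this orbit and has nonzero integral over it. The fibers of $\varphi$ are homogeneous under $E$ and so have finite fundamental group. By Poincar\'e duality $b_{n-1}(X)=b_1(X)=k$. For $\nu\in\Lie T'$ one has
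$$\frac{\dd z_i}{z_i}\wedge\iota_\nu\omega=\frac{\nu z_i}{z_i}\,\omega ,$$
so the classes of the forms $\iota_\nu\omega$ fill $H^{n-1}(X,\C)$. The central torus $T'$ acts freely. If $\nu$ generates a subgroup $\C^*\subset T'$, then $\iota_\nu\omega$ is the pullback of a top form on the smooth affine variety $X/\C^*$.
\end{proof}

\begin{prop}\label{BY}
Every algebraic $(n-2)$-form on $X$ is the sum of an element of $\cP$ and an exact form.
\end{prop}

\begin{proof}
Let $\cK$ be the space of such sums. It is stable under $\SAut(X)$ and, in case (T), under $T'$. So it is stable under $\cL_\eta$ for locally nilpotent $\eta$, and Cartan's formula gives
\begin{equation}\label{cartan}
\iota_\eta\,\dd\cP\subset\cK .
\end{equation}
Let $f_1,\ldots,f_{n-1}$ be algebraically independent functions in the kernel of an admissible field $\nu$. Put $C=\C[f_1,\ldots,f_{n-1}]$ and define a multiple $\nu_0\ne0$ of $\nu$ by $\Theta(\nu_0)=\dd f_1\wedge\dots\wedge\dd f_{n-1}$. Top forms on $\C^{n-1}$ are exact, so
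\begin{equation}\label{jac}
\Theta(C\nu_0)\subset\dd\cP .
\end{equation}
Let $\cM$ be the largest $A$-module in $\cK$, viewed as a module of bivector fields. It is stable under a transitive group. Thus it suffices to show that $\cM(x)=\Lambda^2T_xX$ for general $x$.

\emph{Case} (F). If $n=2$, then $\cP=A$ by Remark \ref{span}. Let $n\ge3$. The space $L=\Theta^{-1}(\dd\cP)$ is spanned by locally nilpotent fields and is stable under brackets with all such fields. So it is a Lie algebra, and it is rich by \eqref{jac}. Theorem \ref{crit}(2) and \eqref{cartan} give $\cM\ne0$, and Lemma \ref{irr} applies.

\emph{Case} (T). Let $\nu_1,\ldots,\nu_k$ be the basis of $\Lie T'$ dual to the forms $\dd z_i/z_i$. These fields are admissible up to constant factors. Let $C$ be a Noether normalization of $\Ker\nu_j$. Then $A$ is finite over $C[z_j^{\pm1}]$.

We claim that $C$ and the kernel of some locally nilpotent field $\delta$ generate the field $K$. For $X=\C_w\times T$ choose $C$ so that it contains $w$. Let $G$ be non-solvable. Only finitely many proper subfields of $K$ contain $C[z_j^{\pm1}]$. For each of them, the set of $g\in SL_2$ such that it contains $\Ker g_*e$ is closed, and it is proper by Remark \ref{span}. So a general $g_*e$ works.

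The ring generated by $C$ and $\Ker\delta$ contains $z_j^{\pm1}$. Hence $A$ is finite and birational over it, and the conductor is nonzero. By \eqref{cartan} and \eqref{jac}, $\cM(x)$ contains $\delta(x)\wedge\nu_j(x)$. As in Lemma \ref{irr}, $\cM(x)$ is stable under the operators $\dd f\otimes\sigma_i$, with $\sigma_i$ from $(*)$ and $f\in\Ker\sigma_i$. In the basis formed by the $\sigma_i(x)$ and $\nu_j(x)$ they include all off-diagonal matrix units with image in $T_xZ_x$. Hence $\cM(x)\supset T_xZ_x\wedge T_xX$.

It remains to obtain the bivectors $\nu_i\wedge\nu_j$, say $\nu_1\wedge\nu_2$. Take algebraically independent $u_1,\ldots,u_{n-k}\in A^{T'}$. The form $\beta=\dd u_1\wedge\dots\wedge\dd u_{n-k}\wedge\dd z_3\wedge\dots\wedge\dd z_k$ corresponds to a nonzero multiple of $\nu_1\wedge\nu_2$. For any $T'$-eigenfunction $a$, some subgroup $\C^*\subset T'$ fixes $a,z_3,\ldots,z_k$. So $a\beta\in\cP$, and $A\beta\subset\cM$.
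\end{proof}

\section{Relative AVDP}

\begin{proof}[Proof of Theorem \ref{main}(2) and of AVDP in Theorem \ref{beyond}(1)]
Let $L=\Lie^\omega_m(X,Y)$. Take $r\ge m$ from Proposition \ref{condA}, and then $l\ge m$ from Lemma \ref{open} with $j=n-2$. Let $\zeta\in I^l\AVF(X)$ be divergence-free. We show that $\zeta\in L$.

Let $\pi$ be admissible. Represent a class in $H^{n-1}(X_\pi,\C)$ by a closed formal form $\hat a$ along $X_\pi$. Since $\dim Y_\pi\le n-2$, its image in the complex completed along $Y_\pi$ is an exact form $\dd\hat b$. Let $a$ and $b$ be polynomial truncations of $\hat a$ and $\hat b$ of high order. Then $\pi^*(a-\dd b)$ represents the pullback of the class and lies in $I^l\cC_{n-1}(X)$. By Lemma \ref{pull} it belongs to $\Theta(L)$. By Proposition \ref{BX} we may subtract such forms from $\Theta(\zeta)$ and assume that $\Theta(\zeta)=\dd\beta$.

By Lemma \ref{open}, $\beta$ is congruent modulo $I^r$ to a closed formal form $\hat\beta$ along $Y$. The class of $\hat\beta$ in $H^{n-2}(Y,\C)$ is given by integrating $\beta$. By Proposition \ref{BY} it is therefore given by integrating a sum $\sum\pi_i^*b_i'$, with $\pi_i$ admissible and $b_i'$ polynomial. Holomorphic $(n-1)$-forms vanish on all semialgebraic chains in $Y_{\pi_i}$. So by Stokes' theorem integration of $b_i'$ defines a class in $H^{n-2}(Y_{\pi_i},\C)$. Represent this class by a closed formal form $\hat b_i$ along $Y_{\pi_i}$. Then $\hat\beta-\sum\pi_i^*\hat b_i$ is an exact formal form.

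Truncating, we find polynomial forms $b_i$ with $\pi_i^*\dd b_i\in I^r\cC_{n-1}(X)$ and a form $\beta_0\in I^r\cC_{n-2}(X)$ such that $\beta-\sum\pi_i^*b_i-\beta_0$ is exact. Thus
$$\Theta(\zeta)=\sum\pi_i^*\dd b_i+\dd\beta_0 .$$
The terms of the sum lie in $\Theta(L)$ by Lemma \ref{pull}, and $\dd\beta_0$ does by Proposition \ref{condA}.
\end{proof}

\section{Relative ADP}

\begin{proof}[Proof of Theorem \ref{main}(1) and of ADP in Theorem \ref{beyond}(1)]
By Corollary \ref{rich} the algebra $L=\Lie_m(X,Y)$ is rich, and there is a locally nilpotent $\delta\in I^m\AVF(X)$. The fields $a\delta$ with $\delta^2a=0$ are complete and so lie in $L$. By Theorem \ref{crit}(1) the largest $A$-module $\cM\subset L$ is nonzero. By Lemma \ref{irr} the quotient $\AVF(X)/\cM$ is supported on $Y$. Hence it is killed by a power of $I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{beyond}(2)]
Let $G$ be the group, $Y=X\setminus O$, and $L=\Lie_m(X,Y)$. The ideal $I$ is $G$-invariant. So for every nonzero nilpotent $\delta\in\Lie G$ there is a nonzero $h\in I\cap\Ker\delta$, and $(h^m\delta,\Ker\delta)$ is a block of $L$. These kernels generate $A$ by Remark \ref{span}.

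If a maximal torus of $G$ has dimension one, then nilpotent elements span $\Lie G$. Otherwise this torus has two linearly independent weights in $A$, since it acts faithfully. Hence its Lie algebra is spanned by generators $\nu$ of subgroups $\C^*$ that have weights of both signs. For such $\nu$, a power of any eigenfunction becomes invariant after multiplication by a suitable eigenfunction. So $\Ker\nu$ has transcendence degree $n-1$ and contains a nonzero element of $I$, and we get a block again.

In either case the fields of blocks span the general tangent space, so $L$ is rich. By Theorem \ref{crit}(1) and Lemma \ref{irr}, the largest module $\cM\subset L$ agrees with $\AVF(X)$ at a general point. Being $G$-invariant, it does so on all of $O$. Thus $I^l\AVF(X)\subset\cM$ for some $l$.
\end{proof}

\section{The case of a smooth subvariety}

\begin{nota}
Let $Y$ be smooth with normal bundle $N$. For $d\ge1$ the $\C[Y]$-module
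$$\cE_d=I^d\AVF(X)/I^{d+1}\AVF(X)$$
consists of the sections of $S^dN^*\otimes TX|_Y$. Let $\cE_d^0$ be the kernel of the contraction onto the sections of $S^{d-1}N^*$. The contraction gives the leading term of the divergence. So divergence-free fields in $I^d\AVF(X)$ map to $\cE_d^0$. The bracket with a field $\eta\in I\AVF(X)$ acts $\C[Y]$-linearly on $\cE_d$, through the linear part of $\eta$ along $Y$.
\end{nota}

\begin{proof}[Proof of Theorem \ref{main}(3) and of its analogue in Theorem \ref{beyond}(1)]
In the volume case put $L=\Lie_1^\omega(X,Y)$ and $\cE=\cE_d^0$ with $d\ge1$. In the other case, where (F) holds, put $L=\Lie_1(X,Y)$ and $\cE=\cE_d$ with $d\ge2$. Let $L_d\subset\cE$ be the image of $L\cap I^d\AVF(X)$. Relative AVDP and ADP are already proved, so it suffices to show that $L_d=\cE$ for all these $d$.

Fix $y\in Y$ and take fields $\nu_1,\ldots,\nu_r$ from Proposition \ref{proj}, with kernels $B_j$. The fields $h\nu_j$ with $h\in B_j\cap I$ lie in $L$. By Remark \ref{use} their linear parts at $y$ are all the maps $\lambda\otimes\nu_j(y)$, where $\lambda\in N_y^*$ kills $\nu_j(y)$. Let $\mathfrak a$ be the Lie algebra generated by these maps.

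Some of the $\nu_j(y)$ form a basis of a complement to $T_yY$, which we identify with $N_y$. The corresponding maps generate $\fsl(N_y)$; note that $\dim N_y\ge 2$. The $T_yY$-components of the other $\nu_j(y)$ span $T_yY$. It follows that
$$\mathfrak a=\fsl(N_y)\ltimes\Hom(N_y,T_yY).$$
The composition factors of the $\mathfrak a$-module $\cE_d(y)$ are copies of $S^dN_y^*$, the kernel of the contraction on $S^dN_y^*\otimes N_y$, and $S^{d-1}N_y^*$. So the simple algebra $\fsl(N_y)$ acts nontrivially on every composition factor of $V:=\cE(y)$.

We first show that the values of $L_d$ at $y$ fill $V$. They form an $\mathfrak a$-submodule. It contains the elements $\lambda^d\otimes\nu_j(y)$, which come from the fields $h^d\nu_j$. Modulo $S^dN_y^*\otimes T_yY$ these generate the kernel of the contraction. Applying $\Hom(N_y,T_yY)$ to them, we generate $S^dN_y^*\otimes T_yY$ as well. This gives $\cE_d^0(y)$.

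If $L=\Lie_1(X,Y)$, we need in addition an element with nonzero contraction. Here $\nu_1$ is locally nilpotent. By Remark \ref{use}, in a chart $Q\times\C$ around $y$ the set $Y$ lies in the graph of a regular function on $Q$. Clearing denominators, we get $a\in I$ with $\nu_1^2a=0$ and $(\nu_1a)(y)\ne0$. If $h\in B_1\cap I$ and $\dd_yh\ne0$, then the complete field $h^{d-1}a\nu_1$ is as required.

Now let $\cU$ be the unital algebra of operators on $\cE$ generated by the brackets with all fields $h\nu_j$. Fix $h_j\in B_j\cap I$ with $\dd_yh_j\ne0$, and let $e_j\in\cU$ be the bracket with $h_j\nu_j$. Then $B_je_j\subset\cU$. The products $b_1\cdots b_r$ with $b_j\in B_j$ span $A$. Hence $L_d$ contains the $\C[Y]$-module generated by
$$\cU e_1\,\cU e_2\cdots\cU e_r\,L_d .$$
At $y$ the operator $e_j$ has nonzero image in $\fsl(N_y)$, so it kills no simple quotient of $V$. Thus $\cU e_jV$ spans $V$, and the values of the module above fill $V$. Since $y$ was arbitrary, the largest submodule of $L_d$ equals $\cE$ by Nakayama's lemma.
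\end{proof}

\section{Examples}\label{examples}

\begin{exa}[Codimension one]
Let $Y=\{x_1(x_1-1)=0\}\subset\C^2$. The flow of a complete field vanishing on $Y$ preserves $\C^2\setminus Y$. By Picard's theorem the field kills $x_1$. So neither relative ADP nor relative AVDP holds.
\end{exa}

\begin{exa}[Fibers of $\varphi$]
Let $X=(\C^*)^2$ with its invariant volume form, and let $Y$ consist of the three points of order two. By Anders\'en \cite{An}, every complete algebraic field on $X$ has the form $\nu+g(\chi)\nu_\chi$. Here $\chi$ is a primitive character, $g$ is a Laurent polynomial, and $\nu$, $\nu_\chi$ are invariant fields with $\nu_\chi\ne0$ and $\nu_\chi(\chi)=0$. If the field has a zero, then $\nu\in\C\nu_\chi$, and we may assume $\nu=0$. Every character takes the value $1$ at some point of $Y$. Hence all complete algebraic fields vanishing on $Y$ also vanish at $(1,1)$. So $X$ has AVDP, but not relative to $Y$.
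\end{exa}

\begin{exa}[Singular $Y$]
Let $\Phi$ be a general quartic form on $\C^3$, with partial derivatives $\Phi_i$. Then $I=(\Phi_1,\Phi_2)$ is the ideal of a union $Y$ of nine lines. The field $\zeta=\Phi_2\partial_1-\Phi_1\partial_2$ is divergence-free and vanishes on $Y$. We claim that $\zeta\notin\Lie_1^\omega(\C^3,Y)$.

The second derivatives of $\Phi$ are linearly independent. So the cubic part of any divergence-free field in $I\AVF(\C^3)$ is a multiple of $\zeta$. Brackets of such fields have order at least five at the origin. If the claim fails, there is thus a complete field $\xi$ with lowest order term $\zeta$. We argue as Ghys and Rebelo \cite{GR}. The complete fields $\varepsilon^{-3}\xi(\varepsilon x)$ converge to $\zeta$ as $\varepsilon\to0$. Their solutions along any closed path in the time plane are closed. So the same holds for $\zeta$ whenever the solution exists along the path.

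On the other hand, consider a general orbit $\{x_3=1,\ \Phi=c\}$ of $\zeta$. The time form $\dd x_1/\Phi_2$ extends holomorphically to the projective quartic and vanishes at the points at infinity. Its local primitive is not injective near such a point. Hence some path in the orbit with distinct ends corresponds to a closed path in time, a contradiction.
\end{exa}

\begin{exa}[The exponent for ADP]
Let $X=\C_w\times\C^*_z$ and $Y=\{(0,1),(1,1)\}$. We show that the divergence of any complete algebraic field $\xi$ vanishing on $Y$ takes equal values at the two points. Brackets of such fields have zero divergence there, so $\Lie_1(X,Y)\ne I\AVF(X)$.

By \cite{KKL}, on a normal affine surface whose complete algebraic fields have no common rational first integral, the flow of each of them permutes the fibers of a regular function $f$ with general fiber $\C$ or $\C^*$. In the first case these are the fibers of $z$. As $\xi$ has a zero, $\xi z=0$. So $\xi=(p(z)w+q(z))\partial_w$, and the claim is clear.

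In the second case $f$ is not a function of $z$, so it is onto $\C$ and $\xi f=af+b$ with constants $a,b$. Let $D=f^{-1}(c)$ contain a zero of $\xi$. Modulo constants, the units on $X\setminus D$ form a group of rank at most two, as restriction to a general fiber shows. Since $A$ is factorial, $D$ is irreducible. Its normalization is not $\C$, for otherwise $D$ would be a fiber of $z$ and $f$ a function of $z$. A complete field with a zero on such a curve is trivial, so $\xi$ vanishes on $D$. Write $f-c=ug^j$, where $u$ is a unit and $g$ is a reduced equation of $D$. Then the divergence of $\xi$ along $D$ equals $\xi(g)/g=a/j$. If $a=0$, it vanishes at both points of $Y$. If $a\ne0$, both points lie on the same fiber of $f$, and the values agree again.
\end{exa}

\end{document}
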